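\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\we}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

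\title[Spectral gaps from a two-point inequality]{Spectral gaps for self-conformal sets with overlaps\\ from a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baker and Sahlsten that the complex transfer operators of a $C^2$ iterated function system on the line have a uniform spectral gap near the critical line, under a Uniform Non-Integrability (UNI) condition and with arbitrary overlaps. We exhibit an explicit norm in which one fixed iterate of the operator is a strict contraction. The contraction comes from Bessel's inequality for two vectors, averaged over a coupling of the self-conformal measure with itself. No disintegration, Dolgopyat operators, invariant cones or doubling estimates are involved. We also deduce polynomial Fourier decay of the self-conformal measures without sum-product, renewal or flattening theorems.
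\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps for overlapping systems}
High-frequency bounds for transfer operators lie behind exponential mixing of hyperbolic flows \cite{Dolgopyat,Stoyanov}, resonance-free strips for hyperbolic surfaces \cite{Naud} and Fourier decay of fractal measures \cite{SS}. They are usually proved by Dolgopyat's method \cite{Dolgopyat}, which was designed for systems with a Markov partition. An iterated function system (IFS) with overlaps need not have such a partition, and its natural measures need not be doubling. In this article we obtain the bound for these systems by an argument in which the relative position of the cylinders plays no role.

Let $\Phi=\{\phi_a:a\in\A\}$ be a finite family of $C^2$ contractions of $I=[0,1]$ with attractor $K$, and let $(p_a)_{a\in\A}$ be a probability vector with positive entries. For $s=r+ib\in\CC$ and $f\in C^1(I)$ put
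\[
\cL_sf(x):=\sum_{a\in\A}p_a|\phi_a'(x)|^sf(\phi_a(x)),
\]
and for $b\neq0$ put $\|f\|_b:=\|f\|_\infty+|b|^{-1}\|f'\|_\infty$.\footnote{The function space is written $C^1(\R)$ in \cite{BS}. There, as here, the maps are defined on $I$ and the estimates are taken over $I$.} For a word $\wa=a_1\dots a_n$ write $\phi_\wa=\phi_{a_1}\circ\dots\circ\phi_{a_n}$. The \textit{Uniform Non-Integrability} (UNI) condition asks for constants $c_1,c_2>0$ and, for each large $n$, two words $\wa,\wb\in\A^n$ with
\begin{equation}\label{eq:UNI}
c_1\leq\left|\frac{\phi_\wa''(x)}{\phi_\wa'(x)}-\frac{\phi_\wb''(x)}{\phi_\wb'(x)}\right|\leq c_2\qquad(x\in K).
\end{equation}
The remaining terminology is recalled in Section \ref{sec:symb}. Our aim is a new proof of the following result of Baker and Sahlsten \cite[Theorem 1.1]{BS}.

\begin{theorem}\label{thm:gap}
Suppose that the $C^2$ IFS $\Phi$ is uniformly contracting, is non-trivial and satisfies \eqref{eq:UNI}. Then there are $\rho_0\in(0,1)$ and $r_0,b_0>0$ such that
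\[
\|\cL_s^nf\|_b\lesssim\rho_0^n|b|^{1/2}\|f\|_b
\]
whenever $|r|\leq r_0$, $|b|\geq b_0$, $n\in\N$ and $f\in C^1(I)$. In particular, for these $s$ the spectral radius of $\cL_s$ on $C^1(I)$ is at most $\rho_0$.
\end{theorem}

A similar theorem was found independently by Algom, Rodriguez Hertz and Wang \cite[Theorem 2.8]{AHW}. Both proofs adapt a disintegration from \cite{ABS} to write $\cL_s^n$ as an average of random products of operators of separated subsystems. They then carry out Naud's version \cite{Naud} of Dolgopyat's method for these products. This requires adapted covers of random Cantor sets, a uniform doubling property for random measures, and a cone of majorants preserved by a family of damped operators, from which one is selected at each step according to the function being iterated.

Our proof works directly with $\cL_s$ and the self-conformal measure $\mu$. Let $Df(x)$ be the $\frac12$-H\"older constant of $f$ at the point $x$, with distances measured in units of about $1/|b|$. We show that there is $\delta>0$ such that, for any small $\eps>0$, a suitable iterate satisfies
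\begin{align*}
\|\cL_s^Nf\|_{L^2(\mu)}&\leq(1-\delta+\eps)\|f\|_{L^2(\mu)}+2\eps\|Df\|_{L^2(\mu)},\\
\|D(\cL_s^Nf)\|_{L^2(\mu)}&\leq4\|f\|_{L^2(\mu)}+2\eps\|Df\|_{L^2(\mu)}.
\end{align*}
The second bound is the product rule. For the first, take two points of $K$ at distance about $1/|b|$. Up to a small error, the values of $\cL_s^Nf$ at these points are the inner products of a single vector with two unit vectors. By UNI the unit vectors are not parallel, so the two values cannot both be extremal. We average this loss over a random pair of points, each of which has law exactly $\mu$. We therefore never compare the masses of neighbouring intervals, and overlaps cause no difficulty. The two bounds together say that $\cL_s^N$ contracts a norm, and this norm controls $\|f\|_\infty$ with a loss of $|b|^{1/2}$.

\begin{remark}
Contracting an $L^2$ norm by means of cancellation at scale $1/|b|$ is Dolgopyat's idea. The earlier argument closest to ours is the proof of a fractal uncertainty principle by Dyatlov and Jin \cite{DJ}. They already replace Dolgopyat operators by strict convexity in Hilbert space, start from a two-point inequality \cite[\S1.2]{DJ}, and iterate $L^2$ averages of local $C^1$ norms. Their induction runs over trees of intervals and assumes Ahlfors--David regularity. What we add is the coupling, which removes the need for regularity and separation, and the use of $Df$, which replaces both the trees and the usual passage from $L^2$ to $L^\infty$. The function $Df$ is a maximal function of Calder\'on's type \cite{Calderon}, and the second bound above is an inequality of Lasota--Yorke type \cite{LY}. For Markov systems, other ways of avoiding the doubling property appear in \cite{Stoyanov,TZ}.
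\end{remark}

\subsection{Fourier decay for overlapping systems}
The main application of the spectral gap in \cite{BS} concerns the Fourier transform $\widehat\mu(\xi):=\int e^{-2\pi i\xi x}\,d\mu(x)$. We include a short proof of this result as well.

\begin{theorem}[{\cite[Theorem 1.4]{BS}; see also \cite{AHW}}]\label{thm:fourier}
If a uniformly contracting $C^2$ IFS satisfies \eqref{eq:UNI}, then each of its non-atomic self-conformal measures $\mu$ admits $\alpha>0$ with $|\widehat\mu(\xi)|\lesssim|\xi|^{-\alpha}$ for $|\xi|>1$.
\end{theorem}

To pass from Theorem \ref{thm:gap} to Theorem \ref{thm:fourier}, the paper \cite{BS} uses Bourgain's sum-product theorem as in \cite{BD,SS}, while \cite{AHW} proves a renewal theorem with an exponential error term. Later approaches to Fourier decay include $L^2$-flattening \cite{BKS}, a sum-product argument that bypasses the spectral gap \cite{LPS}, and an elementary argument for Patterson--Sullivan measures of dimension above $1/2$ \cite{LS}. We follow the scheme of \cite{AHW,BKS}, in which one linearises the branches and averages over the resulting frequencies. An upper bound for the distribution of these frequencies with a logarithmic loss turns out to be enough, and Theorem \ref{thm:gap} gives such a bound in a few lines. The fractal uncertainty principle of \cite{BS} is deduced there from Theorem \ref{thm:fourier} by a separate argument, which we do not revisit.

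\subsection*{Organisation of the article}
Section \ref{sec:symb} lists the hypotheses and a few standard consequences. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap} and Theorem \ref{thm:fourier} in Section \ref{sec:fourier}.

\subsection*{Notation}
The expressions $u\lesssim v$ and $u=\cO(v)$ mean that $|u|\leq Cv$, where $C$ depends only on $\Phi$ and $(p_a)$. Functions are complex valued, $\|\cdot\|_\infty$ is the supremum norm on $I$, and $\|\cdot\|_2$ is the norm of $L^2(\mu)$. The pushforward of a measure $\nu$ by a map $\phi$ is written $\phi\nu$.

\section{Symbolic notation for $C^2$ IFSs}\label{sec:symb}

Apart from UNI, the hypotheses on the $C^2$ maps $\phi_a:I\to I$ are the following.
\begin{itemize}
\item[(1)] \textit{Uniform contraction}: for some $1<\gamma<\gamma_1$, every word $\wa$ of length $n$ satisfies $\gamma_1^{-n}\lesssim|\phi_\wa'|\lesssim\gamma^{-n}$ on $I$.
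\item[(2)] \textit{Non-triviality}: the attractor $K=\bigcup_a\phi_a(K)$ has at least two points.
\end{itemize}
For $\wa=a_1\dots a_n$ put $|\wa|:=n$, $p_\wa:=p_{a_1}\cdots p_{a_n}$ and $\tau_\wa:=\log|\phi_\wa'|$. The empty word has weight $1$ and acts as the identity. Then $\tau_\wa'=\phi_\wa''/\phi_\wa'$, and the chain rule gives
\begin{equation}\label{eq:chain}
\cL_s^nf=\sum_{\wa\in\A^n}p_\wa e^{s\tau_\wa}\,f\circ\phi_\wa,\qquad
\tau_{\we\wa}'=\tau_\wa'+\phi_\wa'\cdot(\tau_\we'\circ\phi_\wa).
\end{equation}
Applying the second identity one letter at a time bounds $|\tau_\wa'|$ by a geometric series. So we can fix $B\geq1$ such that, for all words $\wa$,
\begin{equation}\label{eq:B}
\|\phi_\wa'\|_\infty\leq B\gamma^{-|\wa|},\qquad\|\tau_\wa'\|_\infty\leq B.
\end{equation}

The \textit{self-conformal measure} is the probability measure $\mu$ with $\mu=\sum_ap_a\phi_a\mu$. This identity and the Cauchy--Schwarz bound $|\cL_0f|^2\leq\cL_0(|f|^2)$ give
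\begin{equation}\label{eq:markov}
\int\cL_0f\,d\mu=\int f\,d\mu,\qquad\|\cL_0f\|_2\leq\|f\|_2.
\end{equation}
The support of $\mu$ is $K$. By non-triviality the variance $\sigma^2$ of $\mu$ is positive, and
\begin{equation}\label{eq:var}
\int|x-y|^2\,d\mu(y)\geq\sigma^2\qquad\text{for every }x\in I.
\end{equation}

For $0<t<1$, let $\cW_t$ be the set of words $\wc$ such that $\|\phi_\wc'\|_\infty\leq t$ and no shorter prefix of $\wc$ has this property. This set is finite, and each infinite sequence has exactly one prefix in it. With $\kappa:=e^{-B}\min_{a,x}|\phi_a'(x)|\in(0,1)$, we have
\begin{equation}\label{eq:stop}
\mu=\sum_{\wc\in\cW_t}p_\wc\,\phi_\wc\mu,\qquad\kappa t\leq|\phi_\wc'|\leq t\quad\text{on }I\text{ for }\wc\in\cW_t.
\end{equation}
To see the lower bound, write $\wc=\we a$ with $a\in\A$. Then $\|\phi_\we'\|_\infty>t$, so $|\phi_\we'|\geq e^{-B}t$ on $I$ by \eqref{eq:B}.

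\section{Proof of the spectral gap theorem}\label{sec:gap}

Throughout this section $s=r+ib$ with $|r|\leq1<|b|$, and we work at the scale
\[
h:=\frac1{B|b|}.
\]

\subsection{A contracting norm}
For $f\in C^1(I)$ and $x\in I$ define
\[
Df(x):=\sup_{y\in I\setminus\{x\}}\frac{|f(y)-f(x)|}{(|x-y|/h)^{1/2}}.
\]
The quotient extends continuously by $0$ to the diagonal, so $Df$ is continuous. We have
\begin{equation}\label{eq:compare}
\|Df\|_\infty\leq\|f\|_b,\qquad\|f\|_\infty\leq\|f\|_2+h^{-1/2}\|Df\|_2.
\end{equation}
The first bound follows from $|f(y)-f(x)|^2\leq2\|f\|_\infty\|f'\|_\infty|x-y|$ and $h\leq|b|^{-1}$. For the second, note that $\|f\|_\infty\leq|f(x)|+h^{-1/2}Df(x)$ for every $x\in I$, and integrate against $\mu$.

\begin{prop}\label{prop:contraction}
There are $N\in\N$, $\delta,r_0\in(0,1)$ and $b_0>1$ with the following property. Put
\[
\|f\|_*:=\|f\|_2+\tfrac\delta8\|Df\|_2.
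\]
Then for $|r|\leq r_0$, $|b|\geq b_0$ and $f\in C^1(I)$,
\begin{align}
\|\cL_s^Nf\|_*&\leq(1-\tfrac\delta4)\|f\|_*,\label{eq:contraction}\\
h\|(\cL_s^Nf)'\|_\infty&\leq4\|f\|_\infty+\tfrac12h\|f'\|_\infty.\label{eq:derivative}
\end{align}
\end{prop}

The theorem follows by iterating these two bounds.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\theta:=1-\delta/4>3/4$ and $f_k:=\cL_s^{kN}f$. By \eqref{eq:compare} and \eqref{eq:contraction},
\[
\|f_k\|_\infty\lesssim|b|^{1/2}\|f_k\|_*\leq\theta^k|b|^{1/2}\|f\|_*\lesssim\theta^k|b|^{1/2}\|f\|_b.
\]
Hence, by \eqref{eq:derivative},
\[
h\|f_k'\|_\infty\leq4\sum_{j=0}^{k-1}2^{-(k-1-j)}\|f_j\|_\infty+2^{-k}h\|f'\|_\infty\lesssim\theta^k|b|^{1/2}\|f\|_b.
\]
This is the required bound for $n=kN$, with $\rho_0:=\theta^{1/N}$. The product rule gives $\|\cL_sf\|_b\lesssim\|f\|_b$, and fewer than $N$ applications of this cover the other values of $n$. The statement on the spectral radius follows from Gelfand's formula.
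\end{proof}

\subsection{Reduction to a two-point inequality}
Given $N$, $b$ and $f$, we let the phases in $\cL_{ib}^Nf$ vary while the values of $f$ stay frozen:
\[
G(x,y):=\sum_{\wa\in\A^N}p_\wa e^{ib\tau_\wa(y)}f(\phi_\wa(x)).
\]
All the cancellation we need is in the next lemma, which is proved in Section \ref{sec:twopoint}. It is essential that $c_0$ does not depend on $N$.

\begin{lemma}[Two-point inequality]\label{lma:twopoint}
There are $m\in\N$, $c_0\in(0,1)$ and $b_0>1$ such that for all $N\geq m$, $|b|\geq b_0$, $f\in C^1(I)$ and $x,y\in K$ with $|x-y|\leq h$,
\[
|G(x,x)|^2+|G(x,y)|^2\leq\Big(2-c_0\frac{|x-y|^2}{h^2}\Big)\cL_0^N(|f|^2)(x).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
Take $m,c_0,b_0$ from Lemma \ref{lma:twopoint} and set
\[
\delta:=c_0\kappa^2\sigma^2/4,\qquad\eps:=\delta/64.
\]
Choose $N\geq m$ with $B\gamma^{-N}\leq\eps^2$. Then choose $r_0\in(0,1)$ so that $|e^{r\tau_\wa}-1|\leq\eps$ on $I$ for all $|r|\leq r_0$ and $\wa\in\A^N$. Write $w_\wa:=e^{s\tau_\wa}$, $P:=\cL_0^N$ and
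\[
g:=\cL_s^Nf=\sum_{\wa\in\A^N}p_\wa w_\wa\,f\circ\phi_\wa.
\]
Since $|s|\leq2|b|$, these choices and \eqref{eq:B} give, for $\wa\in\A^N$,
\begin{equation}\label{eq:weights}
|\phi_\wa'|\leq\eps^2,\qquad|w_\wa-e^{ib\tau_\wa}|\leq\eps,\qquad|w_\wa|\leq2,\qquad|w_\wa'|\leq4/h.
\end{equation}
Differentiating $g$ now gives \eqref{eq:derivative}. We prove \eqref{eq:contraction} in three steps.

\medskip
\noindent\textbf{Step 1. Freezing $f$.}
Let $x,y\in I$ and $\lambda:=(|x-y|/h)^{1/2}$. By \eqref{eq:weights} we have $|f(\phi_\wa(y))-f(\phi_\wa(x))|\leq\eps\lambda\,Df(\phi_\wa(x))$, and therefore
\begin{equation}\label{eq:freeze}
\Big|g(y)-\sum_{\wa\in\A^N}p_\wa w_\wa(y)f(\phi_\wa(x))\Big|\leq2\eps\lambda\,P(Df)(x).
\end{equation}
We use this in two ways. First, $|w_\wa(y)-w_\wa(x)|\leq4\min\{1,\lambda^2\}\leq4\lambda$, so the sum in \eqref{eq:freeze} is within $4\lambda P(|f|)(x)$ of $g(x)$. Thus $Dg\leq P(4|f|+2\eps Df)$, and by \eqref{eq:markov}
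\begin{equation}\label{eq:strong}
\|Dg\|_2\leq4\|f\|_2+2\eps\|Df\|_2.
\end{equation}
Second, the same sum is within $\eps P(|f|)(x)$ of $G(x,y)$. Thus
\begin{equation}\label{eq:error}
|g(y)|\leq|G(x,y)|+P(\eps|f|+2\eps Df)(x)\qquad\text{if }|x-y|\leq h.
\end{equation}

\medskip
\noindent\textbf{Step 2. Averaging over a coupling.}
Pick a word $\wc\in\cW_h$ with probability $p_\wc$ and two points $U,V$ with law $\mu$, all three independently. Put
\[
X:=\phi_\wc(U),\qquad Y:=\phi_\wc(V).
\]
By \eqref{eq:stop}, both $X$ and $Y$ have law $\mu$, and $\kappa h|U-V|\leq|X-Y|\leq h$. Apply Lemma \ref{lma:twopoint} to $(X,Y)$ and integrate first over $V$, on which $X$ does not depend. By \eqref{eq:var} and \eqref{eq:markov},
\[
\E|G(X,X)|^2+\E|G(X,Y)|^2\leq\E\big[(2-c_0\kappa^2|U-V|^2)\,P(|f|^2)(X)\big]\leq(2-4\delta)\|f\|_2^2.
\]
So one of the two choices $Z=X$, $Z=Y$ satisfies
\[
\E|G(X,Z)|^2\leq(1-2\delta)\|f\|_2^2\leq(1-\delta)^2\|f\|_2^2.
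\]
For either choice, $\|g\|_2^2=\E|g(Z)|^2$. Hence \eqref{eq:error} at $(X,Z)$, Minkowski's inequality and \eqref{eq:markov} give
\begin{equation}\label{eq:weak}
\|g\|_2\leq(1-\delta+\eps)\|f\|_2+2\eps\|Df\|_2.
\end{equation}

\medskip
\noindent\textbf{Step 3. Combining the bounds.}
Add $\delta/8$ times \eqref{eq:strong} to \eqref{eq:weak}. As $4\eps=\frac12\cdot\frac\delta8$, we obtain
\[
\|g\|_*\leq(1-\tfrac\delta2+\eps)\|f\|_2+4\eps\|Df\|_2\leq(1-\tfrac\delta4)\|f\|_*.\qedhere
\]
\end{proof}

\subsection{Cancellation at two points (proof of Lemma \ref{lma:twopoint})}\label{sec:twopoint}
This is the only place where UNI is used.

\begin{proof}[Proof of Lemma \ref{lma:twopoint}]
Fix $m$ so large that $2B^2\gamma^{-m}\leq c_1/4$ and \eqref{eq:UNI} holds for some $\wa,\wb\in\A^m$. By uniform continuity there is $b_0>1$ such that $|\tau_\wa'-\tau_\wb'|\geq3c_1/4$ at all points of $I$ within distance $1/b_0$ of $K$. Let $N,b,f,x,y$ be as in the statement. By \eqref{eq:chain} and \eqref{eq:B}, every $\we\in\A^{N-m}$ satisfies
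\begin{equation}\label{eq:extended}
c_1/2\leq|\tau_{\we\wa}'-\tau_{\we\wb}'|\leq2B\qquad\text{on the interval between $x$ and $y$.}
\end{equation}

Give $\CC^{\A^N}$ the inner product $\langle u,v\rangle:=\sum_\wc p_\wc u_\wc\overline{v_\wc}$, and consider the vectors
\[
F:=\big(f(\phi_\wc(x))\big)_\wc,\qquad u:=\big(e^{-ib\tau_\wc(x)}\big)_\wc,\qquad v:=\big(e^{-ib\tau_\wc(y)}\big)_\wc.
\]
Then $G(x,x)=\langle F,u\rangle$, $G(x,y)=\langle F,v\rangle$ and $\langle F,F\rangle=\cL_0^N(|f|^2)(x)$. Let $T$ be the map $(\langle\cdot,u\rangle,\langle\cdot,v\rangle)$ into $\CC^2$. Then $TT^*$ is the Gram matrix of the unit vectors $u,v$, whose eigenvalues are $1\pm|\langle u,v\rangle|$. This gives the Bessel inequality
\[
|G(x,x)|^2+|G(x,y)|^2\leq\big(1+|\langle u,v\rangle|\big)\,\cL_0^N(|f|^2)(x).
\]

It remains to bound $\langle u,v\rangle=\sum_\wc p_\wc e^{i\psi_\wc}$, where $\psi_\wc:=b(\tau_\wc(y)-\tau_\wc(x))$. We pair the word $\we\wa$ with $\we\wb$. By \eqref{eq:extended} and the mean value theorem, $\Delta_\we:=|\psi_{\we\wa}-\psi_{\we\wb}|$ satisfies
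\[
\frac{c_1}{2B}\cdot\frac{|x-y|}h\leq\Delta_\we\leq2.
\]
In this range $|e^{i\psi_{\we\wa}}+e^{i\psi_{\we\wb}}|=2\cos(\Delta_\we/2)\leq2-\Delta_\we^2/5$. With $q:=\min\{p_\wa,p_\wb\}$ and $c_0:=qc_1^2/(20B^2)$, it follows that
\[
\big|p_\wa e^{i\psi_{\we\wa}}+p_\wb e^{i\psi_{\we\wb}}\big|\leq p_\wa+p_\wb-q\frac{\Delta_\we^2}5\leq p_\wa+p_\wb-c_0\frac{|x-y|^2}{h^2}.
\]
Here $c_0<1$ because $c_1\leq2B$. Multiply by $p_\we$, sum over $\we\in\A^{N-m}$, and bound each unpaired term by its weight. Since $\sum_\we p_\we=1$, we get $|\langle u,v\rangle|\leq1-c_0|x-y|^2/h^2$, as required.
\end{proof}

Theorem \ref{thm:gap} is now fully proved.

\section{Proof of the Fourier decay theorem}\label{sec:fourier}

As $\mu$ is non-atomic, $\Phi$ is non-trivial and Theorem \ref{thm:gap} applies. We need two non-concentration estimates. The first concerns the derivatives, and combines Theorem \ref{thm:gap} with Esseen's smoothing argument \cite{Esseen}.

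\begin{prop}[Non-concentration of derivatives]\label{prop:nonconc}
There is $\eps_0>0$ such that for all small $t>0$, all $z\in I$ and all intervals $J$ of length $|J|\geq t^{\eps_0}$,
\[
\sum_{\wa\in\cW_t\,:\,\tau_\wa(z)\in J}p_\wa\lesssim|J|\log(1/t).
\]
\end{prop}

\begin{proof}
Let $\ell:=|J|$ and $u_0\in J$. The Fej\'er kernel
\[
k(u):=\int_{-1}^1(1-|v|)e^{iuv}\,dv=\Big(\frac{\sin(u/2)}{u/2}\Big)^2
\]
is non-negative, and is at least $1/2$ on $[-1,1]$. So for each $n$,
\[
\sum_{\wa\in\A^n\,:\,\tau_\wa(z)\in J}p_\wa\leq2\sum_{\wa\in\A^n}p_\wa\,k\Big(\frac{\tau_\wa(z)-u_0}\ell\Big)\leq2\int_{-1}^1|\cL_{iv/\ell}^n1(z)|\,dv\lesssim\ell+\rho_0^n\ell^{-1/2}.
\]
In the last step we bounded the integrand by $1$ for $|v|\leq b_0\ell$, and by Theorem \ref{thm:gap} otherwise. By uniform contraction and \eqref{eq:stop}, the length $n$ of any word in $\cW_t$ lies between two fixed positive multiples of $\log(1/t)$. For a suitable $\eps_0>0$, all these lengths therefore satisfy $\rho_0^n\leq t^{3\eps_0/2}\leq\ell^{3/2}$. Summing over the $\cO(\log(1/t))$ possible lengths gives the claim.
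\end{proof}

The second estimate concerns $\mu$ itself. It is well known (see Feng and Lau \cite{FL} for self-similar measures), and we include a proof for completeness.

\begin{lemma}\label{lma:frostman}
There is $\beta>0$ such that $\mu(J)\lesssim|J|^\beta$ for all intervals $J$.
\end{lemma}

\begin{proof}
Let $\omega(t):=\sup\{\mu(J):|J|\leq t\}$ and $d:=\frac13\diam K$. An interval of length at most $d$ misses the open $d$-neighbourhood of $\min K$ or that of $\max K$, so $\omega(d)<1$. Now let $0<t<1$ and $|J|\leq\kappa dt$. By \eqref{eq:stop}, each $\wc\in\cW_t$ has $\phi_\wc\mu(J)\leq\omega(d)$. If $\phi_\wc(I)$ meets $J$, then it lies in $J+[-t,t]$, so these words have total weight at most $\omega(3t)$. Hence $\omega(\kappa dt)\leq\omega(d)\,\omega(3t)$. By induction $\omega((\kappa d/3)^j)\leq\omega(d)^j$ for all $j\geq0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
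Since $|\widehat\mu|$ is even and bounded, we may assume that $\xi$ is large and positive. Put
\[
\eps_1:=\min\{1/6,\eps_0/4\},\qquad\eta:=\xi^{-\eps_1},\qquad t:=\eta^{-3}\xi^{-1}.
\]
Then $\xi^{-1}\leq t\leq\xi^{-1/2}$ and $t^{\eps_0}\leq\eta^2$. Two applications of \eqref{eq:stop} give
\[
\mu=\sum_{\wc\in\cW_{\eta^2}}p_\wc\sum_{\wa\in\cW_t}p_\wa\,\phi_\wa(\phi_\wc\mu).
\]
So there is $\wc\in\cW_{\eta^2}$ such that $\nu:=\phi_\wc\mu$ satisfies $|\widehat\mu(\xi)|\leq\sum_{\wa\in\cW_t}p_\wa|\widehat{\phi_\wa\nu}(\xi)|$.

\medskip
\noindent\textbf{Step 1. Linearising.}
The measure $\nu$ is supported within distance $\eta^2$ of $z:=\phi_\wc(0)$. For $\wa\in\cW_t$ we have $|\phi_\wa''|\leq Bt$. Replacing $\phi_\wa$ by its tangent at $z$ therefore changes $\widehat{\phi_\wa\nu}(\xi)$ by $\cO(\xi t\eta^4)=\cO(\eta)$. As $|\widehat\nu|$ is even, we obtain
\[
|\widehat\mu(\xi)|\leq\sum_{\wa\in\cW_t}p_\wa H(\tau_\wa(z))+\cO(\eta),
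\]
where
\[
H(u):=|\widehat\nu(\xi e^u)|=\Big|\int e^{-2\pi i\xi e^u(x-z)}\,d\nu(x)\Big|.
\]

\medskip
\noindent\textbf{Step 2. Replacing the sum by an integral.}
All the numbers $\tau_\wa(z)$ lie in the interval $\Lambda:=[\log(\kappa t),\log t]$, on which $H$ has Lipschitz constant at most $2\pi\xi t\eta^2=2\pi/\eta$. Cut $\Lambda$ into intervals $J$ with $\eta^2\leq|J|\leq2\eta^2$. On each of them $H$ varies by $\cO(\eta)$, so Proposition \ref{prop:nonconc} gives
\[
|\widehat\mu(\xi)|\lesssim\eta+\log\xi\sum_J|J|\inf_JH\leq\eta+\log\xi\int_\Lambda H(u)\,du.
\]

\medskip
\noindent\textbf{Step 3. Bounding the integral.}
We use a standard mean square estimate; compare \cite{Hochman}. Substitute $e^u=tv$ with $v\in[\kappa,1]$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\Big(\int_\Lambda H(u)\,du\Big)^2&\lesssim\int_\R|\widehat\nu(\eta^{-3}v)|^2e^{-\pi v^2}\,dv\\
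&=\iint\exp\big(-\pi\eta^{-6}|\phi_\wc(x)-\phi_\wc(y)|^2\big)\,d\mu(x)\,d\mu(y).
\end{align*}
Since $|\phi_\wc(x)-\phi_\wc(y)|\geq\kappa\eta^2|x-y|$, the last integrand is at most $e^{-\pi\kappa^2/\eta}$ when $|x-y|\geq\eta^{1/2}$. The other pairs have measure $\cO(\eta^{\beta/2})$ by Lemma \ref{lma:frostman}. Altogether,
\[
|\widehat\mu(\xi)|\lesssim\eta+\eta^{\beta/4}\log\xi.
\]
As $\eta=\xi^{-\eps_1}$, the theorem holds with $\alpha:=\eps_1\min\{1,\beta/5\}$.
\end{proof}

\end{document}
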